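\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\let\leq\leqslant
\let\geq\geqslant

\title{A short proof of the spectral threshold\\ for percolation on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christoph, Morawski and Wigderson showed that bond percolation on a finite graph $G$ has a phase transition at $1/\lambda(G)$, where $\lambda(G)$ is the spectral radius. We prove their theorem in about a page. The supercritical phase follows from one application of Markov's inequality to the cluster of the few vertices with the largest eigenvector entries, with no exploration process, martingale or iteration. We also give short proofs of their two companion theorems, and obtain supercritical failure probabilities whose exponents have the optimal order.
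\end{abstract}

\section{Introduction}
Given a graph $G$ and $p\in[0,1]$, write $G_p$ for the random spanning subgraph in which the edges of $G$ appear independently, each with probability $p$. This model goes back to Broadbent and Hammersley \cite{BH}, and one of the first things to ask about it is how large $p$ must be for a large component to form. For the complete graph $K_n$, Erd\H{o}s and R\'enyi \cite{ER} located the transition at $1/n$. For a graph of large minimum degree $d$, Krivelevich and Sudakov \cite{KSu} showed that $p\geq(1+\varepsilon)/d$ typically produces a path, and hence a component, of order $\Omega_\varepsilon(d)$.

When the degrees vary, the relevant parameter is the largest eigenvalue $\lambda(G)$ of the adjacency matrix. Draief, Ganesh and Massouli\'e \cite{DGM} bounded cluster sizes below $1/\lambda(G)$, in the language of epidemics. Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR} proved that $1/\lambda(G)$ is the threshold for dense graphs, and Chung, Horn and Lu \cite{CHL} treated certain sparser graphs. Recently, Christoph, Morawski and Wigderson \cite{CMW} removed all assumptions on $G$. Writing $\ell(H)$ for the order of a largest component of $H$, their main theorem reads as follows.

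\begin{theorem}[{\cite[Theorem 1.3]{CMW}}]\label{thm:main}
Given $\varepsilon,\delta>0$, there are $\gamma,L>0$ for which every finite graph $G$ has the following two properties.
\begin{enumerate}[label={\rm\bf\Roman*}]
\item \textnormal{(Supercritical phase).} For $p\geq(1+\varepsilon)/\lambda(G)$, we have
$\Pr[\ell(G_p)\geq\gamma\lambda(G)]\geq1-\delta$.
\item \textnormal{(Subcritical phase).} For $p\leq(1-\varepsilon)/\lambda(G)$, we have
$\Pr[\ell(G_p)\geq L\sqrt{|G|}]\leq\delta$.
\end{enumerate}
\end{theorem}

The subcritical phase is a quick count of paths, and the difficulty lies in the supercritical phase. The proof in \cite{CMW} explores a component edge by edge, controls the exploration by a martingale inequality, and starts again in the remaining graph if the component is small. This requires showing that the spectral radius survives the repeated deletions, which they do when $\lambda(G)$ is much larger than $\sqrt{\Delta(G)}$. The other graphs are handled by a separate argument.

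\subsection{Main results: a direct proof and sharper bounds}
Our main contribution is a proof of Theorem~\ref{thm:main} that needs none of these steps and treats all graphs at once. For $\varepsilon\leq1$ and $\delta<1$ it gives
\[
\gamma=\frac{\varepsilon}{4\lceil 4\varepsilon^{-1}\log(1/\delta)\rceil}.
\]
For fixed $\varepsilon$ and small $\delta$ this has order $1/\log(1/\delta)$, which is best possible (see Section~\ref{sec:remarks}). The argument in \cite{CMW} gives order $1/\log^3(1/\delta)$.

Two further theorems in \cite{CMW} give probabilities tending to one under stronger hypotheses. We do not need them for Theorem~\ref{thm:main}, but they too have short proofs. The first is contained in the following statement.

\begin{theorem}\label{thm:large}
Let $0<\varepsilon\leq1$ and $K>0$, and suppose that $\lambda(G)\geq K\sqrt{\Delta(G)}$.
\begin{enumerate}[label={\rm\bf\Roman*}]
\item \textnormal{(Supercritical phase).} For $p\geq(1+\varepsilon)/\lambda(G)$, we have
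\[
\Pr\left[\ell(G_p)\leq\frac{\varepsilon\lambda(G)}{32}\right]\leq\exp\left(-\frac{\varepsilon^3\max\{1,K^2\}}{1024}\right).
\]
\item \textnormal{(Subcritical phase).} For $p\leq(1-\varepsilon)/\lambda(G)$, we have
\[
\Pr\left[\ell(G_p)\geq\frac{8\sqrt{|G|}\log|G|}{\varepsilon^2K}\right]\leq\frac2{|G|}.
\]
\end{enumerate}
\end{theorem}

\noindent Since $\max\{1,K^2\}\geq K$, this implies \cite[Theorem 1.4]{CMW}, where the supercritical bound is $\exp(-c_\varepsilon K)$. The order $K^2$ in the exponent is optimal. The second companion result, \cite[Theorem 1.2]{CMW}, concerns the average degree $d(G)$, and we obtain it in the following form.

\begin{theorem}\label{thm:avg}
Let $0<\varepsilon\leq1$. For $p\geq(1+\varepsilon)/d(G)$, we have
\[
\Pr\left[\ell(G_p)\leq\frac{\varepsilon d(G)}{32}\right]\leq\exp\left(-\frac{\varepsilon^3|G|}{1024}\right).
\]
\end{theorem}

\noindent For large $d(G)$, a failure probability exponentially small in $|G|$ is already known. Building on \cite{CMW}, Hou and Yin \cite{HY} obtained it even for a cycle of length $\Omega_\varepsilon(d(G))$, settling a conjecture of Krivelevich and Samotij \cite{KSa}.

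\medskip
After fixing notation and sketching the argument, we record some linear algebra in Section~\ref{sec:prelim} and prove our one lemma in Section~\ref{sec:cluster}. The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:main}. The rest of Section~\ref{sec:proofs} proves Theorems~\ref{thm:large} and~\ref{thm:avg}, and Section~\ref{sec:remarks} discusses optimality.

\subsection{Notation}
Graphs are finite and simple, and those in the three theorems have at least one edge. A graph $G$ has vertex set $V$, order $|G|$, maximum degree $\Delta(G)$ and adjacency matrix $A=A_G$. The neighbourhood of $y$ in $G$ is $N(y)$. For $U\subseteq V$ we put $d_U(y)=|N(y)\cap U|$, and $G-U$ is the subgraph induced on $V\setminus U$. Vectors are extended to sets by summing, so that $w(U)=\sum_{x\in U}w(x)$. Inequalities between vectors are coordinatewise, $\one$ is the all-ones vector, and logarithms are natural. The \emph{cluster} $\C_S$ of a set $S\subseteq V$ consists of all vertices reachable from $S$ in $G_p$, including $S$ itself.

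\subsection{Proof outline}
To show that $\C_S$ is rarely small, we compare it with the cluster of $S$ after some vertices outside $S$ have been deleted at random. Fix a possible value $U$ of the cluster. The deletions make $U$ less likely in one way, since its own vertices must all be spared. They make it more likely in another, since edges from $U$ to deleted vertices no longer have to be absent. Suppose that $y$ is deleted with probability about $w(y)$, where $w$ is a leading eigenvector that is small outside $S$. On a logarithmic scale, the loss is $w(U\setminus S)$, while for $|U|\ll\lambda(G)$ the gain is at least about $p\lambda(G)w(U)$. So in the supercritical phase every small $U$ becomes at least $e^{w(S)}$ times more likely. The small sets must therefore have had total probability at most $e^{-w(S)}$.

It remains to make $w(S)$ large while keeping $w$ small outside $S$. The key point is that \emph{no upper bound on $w$ is needed inside $S$}. We let $S$ consist of the $k$ heaviest vertices and scale $w$ so that the lightest of them has a small constant weight $a$. Then $w(S)\geq ak$, however unevenly the eigenvector is distributed. Thus $\C_S$ has order $\Omega(\lambda(G))$ with probability at least $1-e^{-ak}$, and it is a union of at most $k$ components.

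\section{Preliminaries}\label{sec:prelim}
The only outside result we need is the following part of the Perron--Frobenius theorem (see \cite[Section 2.2]{BrH}): the matrix $A$ has Euclidean operator norm $\lambda(G)$, and $Aw=\lambda(G)w$ for some nonzero vector $w\geq0$.

For any vector $w\geq0$, define the \emph{weighted boundary} of $U\subseteq V$ by
\[
\partial_w(U)=\sum_{y\notin U}d_U(y)w(y).
\]
Summing over all $y\in V$ instead would give $(Aw)(U)$. Since $d_U(y)\leq|U|$, it follows that
\begin{equation}\label{eq:boundary}
\partial_w(U)\geq(Aw)(U)-|U|\,w(U).
\end{equation}
This observation and the use of an eigenvector as a weight are taken from \cite{CMW}, where the latter idea is traced to Lyons \cite{Lyons}.

\section{The cluster of a set of vertices}\label{sec:cluster}
We now carry out the comparison from the outline. The resulting inequality does the job of the exponential supermartingale in \cite[Lemma 2.5]{CMW}. Comparing the probability of one cluster under two measures is a classical device in percolation; see, for example, Newman \cite{Newman}.

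\begin{lemma}[Random deletion]\label{lem:deletion}
Let $G$ be a graph, $p\in[0,1]$, $0<a<1$ and $S\subseteq V$. If $w\geq0$ and $w(y)\leq a$ for all $y\notin S$, then
\[
\E\exp\Bigl((1-a)p\,\partial_w(\C_S)-w(\C_S\setminus S)\Bigr)\leq1.
\]
\end{lemma}
\begin{proof}
Delete each vertex $y\notin S$ from $G_p$, independently of everything else, with probability $z_y=1-e^{-w(y)}\geq(1-a)w(y)$. Let $\C'_S$ be the set of vertices still reachable from $S$.

Fix $U\supseteq S$. Let $r$ be the probability that all of $U$ is reachable from $S$ within $G_p[U]$, and for $y\notin U$ let $q_y=(1-p)^{d_U(y)}$ be the probability that $G_p$ has no edge from $y$ to $U$. By independence,
\[
\Pr[\C_S=U]=r\prod_{y\notin U}q_y
\qquad\text{and}\qquad
\Pr[\C'_S=U]=r\,e^{-w(U\setminus S)}\prod_{y\notin U}\bigl(z_y+(1-z_y)q_y\bigr).
\]
In the second formula, the exponential is the probability that no vertex of $U$ is deleted, and the factor indexed by $y$ is the probability that $y$ is deleted or has no edge to $U$. Using $1\geq q_ye^{pd_U(y)}$ and then the convexity of the exponential, we get
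\[
z_y+(1-z_y)q_y\geq q_y\bigl(z_ye^{pd_U(y)}+1-z_y\bigr)\geq q_y\,e^{pd_U(y)z_y}.
\]
Hence
\[
\Pr[\C'_S=U]\geq\Pr[\C_S=U]\exp\Bigl((1-a)p\,\partial_w(U)-w(U\setminus S)\Bigr),
\]
and summing over all $U\supseteq S$ proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
In this section we abbreviate $\lambda=\lambda(G)$, $\Delta=\Delta(G)$ and $n=|G|$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We may assume that $\varepsilon\leq1$ and $\delta<1$. For the supercritical phase, we apply Lemma~\ref{lem:deletion} once, to the heaviest vertices of an eigenvector.

\begin{proof}[Proof of Theorem~\ref{thm:main}(I)]
Set $a=\varepsilon/4$, $k=\lceil a^{-1}\log(1/\delta)\rceil$ and $\gamma=a/k$. We may assume that $\lambda\geq k$, since otherwise $\gamma\lambda<1$. Let $w\geq0$ be an eigenvector for $\lambda$. The eigenvalue equation at a largest entry shows that $w$ has at least $\lambda\geq k$ positive entries. Let $S$ consist of $k$ vertices with the largest entries, and scale $w$ so that its minimum on $S$ is $a$. Then $w\leq a$ outside $S$, and $w(S)\geq ak$.

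Suppose that $\ell(G_p)<\gamma\lambda$. Then $|\C_S|\leq k\gamma\lambda=a\lambda$, so \eqref{eq:boundary} gives $\partial_w(\C_S)\geq(1-a)\lambda w(\C_S)$. As $(1-a)^2p\lambda\geq(1-\varepsilon/2)(1+\varepsilon)\geq1$, we obtain
\[
(1-a)p\,\partial_w(\C_S)-w(\C_S\setminus S)\geq w(\C_S)-w(\C_S\setminus S)=w(S)\geq ak.
\]
By Lemma~\ref{lem:deletion} and Markov's inequality, this has probability at most $e^{-ak}\leq\delta$.
\end{proof}

For the subcritical phase we include the known path count \cite{CMW}; see also \cite{CHL,DGM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(II)]
At least $\ell(G_p)^2$ ordered pairs of vertices are joined by a path in $G_p$, allowing paths of length zero. There are at most $\one^TA^j\one\leq\lambda^jn$ directed paths of length $j$ in $G$, so
\[
\E\bigl[\ell(G_p)^2\bigr]\leq\sum_{j\geq0}p^j\lambda^jn\leq\frac n\varepsilon.
\]
Markov's inequality gives the statement with $L=(\varepsilon\delta)^{-1/2}$.
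\end{proof}

\subsection{Proofs of Theorems~\ref{thm:large} and~\ref{thm:avg}}
The two remaining supercritical statements are instances of a single proposition, in which any test vector may take the place of the eigenvector.

\begin{proposition}[Test vectors]\label{prop:test}
Let $0<\varepsilon\leq1$ and $\rho>0$, and let $u\in[0,1]^V$ satisfy $u^TAu\geq\rho\,u^Tu$. For $p\geq(1+\varepsilon)/\rho$, we have
\[
\Pr[\ell(G_p)\leq\varepsilon\rho/32]\leq\exp\bigl(-\varepsilon^3u^Tu/1024\bigr).
\]
\end{proposition}

Here we do remove one component at a time, as in \cite{CMW}. However, we track the maximum of a quadratic form over a box instead of the spectral radius. The drop in this maximum is paid for by the exponent in Lemma~\ref{lem:deletion}, so a plain induction suffices.

\begin{proof}
Set $a=\varepsilon/16$ and $\mu=(1-\varepsilon/4)\rho$. Then $p\mu\geq1+8a$, and so $1/\mu\leq(1-4a)p$. For a graph $H$, define
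\[
\Phi(H)=\max_{w\in[0,a]^{V(H)}}\bigl(w^TA_Hw-\mu\,w^Tw\bigr).
\]
We claim that every $H$ satisfies
\begin{equation}\label{eq:claim}
\Pr[\ell(H_p)\leq a\mu]\leq e^{-p\Phi(H)}.
\end{equation}
This suffices, because $a\mu\geq\varepsilon\rho/32$, and the choice $w=au$ shows that $p\Phi(G)\geq pa^2(\rho-\mu)u^Tu\geq\varepsilon^3u^Tu/1024$.

We prove \eqref{eq:claim} by induction on $|H|$. For the graph with no vertices we take $\ell=\Phi=0$, and both sides equal $1$. Otherwise, let $w$ attain the maximum. We have $A_Hw\geq\mu w$: this is trivial in a coordinate where $w$ vanishes, and in any other coordinate the partial derivative of the form must be nonnegative.

Fix any vertex $v$. Consider a set $U\ni v$ with $|U|\leq a\mu$, and write $X=(A_Hw)(U)$, so that $w(U)\leq X/\mu$. Restricting $w$ to $H-U$ lowers $w^TA_Hw$ by at most $2aX$ and does not raise $w^Tw$. Thus $\Phi(H)-\Phi(H-U)\leq2aX$. Moreover, \eqref{eq:boundary} in $H$ gives $\partial_w(U)\geq(1-a)X$. Therefore
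\begin{equation}\label{eq:drop}
(1-a)p\,\partial_w(U)-w(U\setminus\{v\})\geq\bigl((1-a)^2-(1-4a)\bigr)pX\geq2apX\geq p\Phi(H)-p\Phi(H-U).
\end{equation}
Let $\C$ be the cluster of $\{v\}$ in $H_p$. The event $\C=U$ depends only on edges meeting $U$. Summing over the sets $U$ as above and using the induction hypothesis, we find
\begin{align*}
\Pr[\ell(H_p)\leq a\mu]&=\sum_U\Pr[\C=U]\,\Pr\bigl[\ell((H-U)_p)\leq a\mu\bigr]\\
&\leq e^{-p\Phi(H)}\sum_U\Pr[\C=U]\,e^{p\Phi(H)-p\Phi(H-U)}.
\end{align*}
By \eqref{eq:drop} and Lemma~\ref{lem:deletion}, applied to $H$ with $S=\{v\}$, the last sum is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Apply Proposition~\ref{prop:test} with $u=\one$ and $\rho=d(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(I)]
Let $u\geq0$ be an eigenvector for $\lambda$ with largest entry $u(v)=1$. As observed in \cite{CMW}, Cauchy--Schwarz gives $\lambda^2=u(N(v))^2\leq\Delta\,u^Tu$. Hence $u^Tu\geq\max\{1,K^2\}$, and we apply Proposition~\ref{prop:test} with $\rho=\lambda$.
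\end{proof}

For the last subcritical bound we weight each vertex by a discounted count of walks, as in \cite[Lemma 2.4]{CMW}, and use the standard generation-by-generation estimate for a branching process.

\begin{proof}[Proof of Theorem~\ref{thm:large}(II)]
Put $b=(1+\varepsilon/2)p$ and $t=\varepsilon^2K/(4\sqrt n)$. Since $b\lambda\leq1-\varepsilon/2$, we may define
\[
f=t\sum_{j\geq0}b^jA^j\one,\qquad\text{so that}\qquad bAf=f-t\one.
\]
For $j\geq1$, Cauchy--Schwarz bounds every entry of $A^j\one$ by $\sqrt\Delta\,\|A^{j-1}\one\|_2\leq\lambda^j\sqrt n/K$. The final bound also holds for $j=0$, as $K\leq\lambda/\sqrt\Delta\leq\sqrt\Delta\leq\sqrt n$. Hence $0\leq f(y)\leq\varepsilon/2$ for every $y$, and so $p(e^{f(y)}-1)\leq bf(y)$.

Fix a vertex $v$, and let $D_i$ be the set of vertices at distance $i$ from $v$ in $G_p$. Given $D_0,\dots,D_i$, each remaining vertex $y$ joins $D_{i+1}$ independently, with probability at most $pd_{D_i}(y)$. Thus
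\[
\E\bigl[e^{f(D_{i+1})}\mid D_0,\dots,D_i\bigr]\leq\prod_{y\in V}\bigl(1+b\,d_{D_i}(y)f(y)\bigr)\leq e^{b(Af)(D_i)}=e^{f(D_i)-t|D_i|}.
\]
It follows that $\E\exp\bigl(f(D_i)+t\sum_{j<i}|D_j|\bigr)$ is nonincreasing in $i$. Comparing $i=n$ with $i=0$ gives $\E e^{t|\C_{\{v\}}|}\leq e^{f(v)}\leq2$. By Markov's inequality and a union bound over $v$, we conclude that $\Pr[\ell(G_p)\geq2t^{-1}\log n]\leq2/n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The complete bipartite example from \cite{CMW} shows that our bounds depend correctly on $K$ and $\delta$. Fix $0<\varepsilon\leq1$ and $s$, let $G=K_{s,t}$ with $t\to\infty$, and take $p=(1+\varepsilon)/\lambda(G)$. Here $\lambda(G)=\sqrt{st}$, so we may take $K^2=s$. With probability at least $(1-2s/t)^t=e^{-2s}-o(1)$, no vertex of the larger side keeps two edges. With probability $1-o(1)$, every vertex of the smaller side keeps fewer than $3\sqrt{t/s}-1$ edges. Hence, for large $t$,
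\[
\Pr\bigl[\ell(G_p)<3\lambda(G)/s\bigr]\geq e^{-3s}.
\]
Taking $s$ large shows that the exponent in Theorem~\ref{thm:large}(I) cannot grow faster than $K^2$. Taking $s$ to be the largest integer below $\frac13\log(1/\delta)$ shows that Theorem~\ref{thm:main} requires $\gamma=O(1/\log(1/\delta))$ as $\delta\to0$.

We have not determined the best dependence on $\varepsilon$. For fixed $\delta$, our proof of Theorem~\ref{thm:main} gives $\gamma$ of order $\varepsilon^2$, while complete graphs show that $\gamma=O(\varepsilon)$. Theorem~\ref{thm:large} achieves order $\varepsilon$ once $K^2$ is large compared with $\varepsilon^{-3}$.

\begin{question}
For fixed $\delta$ and small $\varepsilon$, does Theorem~\ref{thm:main}(I) hold with $\gamma=\Omega_\delta(\varepsilon)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BBCR} B. Bollob\'as, C. Borgs, J. Chayes and O. Riordan, Percolation on dense graph sequences, \emph{Ann. Probab.} 38 (2010), 150--183.
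\bibitem{BH} S. R. Broadbent and J. M. Hammersley, Percolation processes. I. Crystals and mazes, \emph{Proc. Cambridge Philos. Soc.} 53 (1957), 629--641.
\bibitem{BrH} A. E. Brouwer and W. H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.
\bibitem{CMW} M. Christoph, P. Morawski and Y. Wigderson, The critical probability for percolation on finite graphs, arXiv:2608.19145 (2026).
\bibitem{CHL} F. Chung, P. Horn and L. Lu, The giant component in a random subgraph of a given graph, in \emph{Algorithms and Models for the Web-Graph}, Springer, 2009, 38--49.
\bibitem{DGM} M. Draief, A. Ganesh and L. Massouli\'e, Thresholds for virus spread on networks, \emph{Ann. Appl. Probab.} 18 (2008), 359--378.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 5 (1960), 17--61.
\bibitem{HY} X. Hou and Z. Yin, Long cycles in random subgraphs under an average degree condition, arXiv:2612.14648 (2026).
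\bibitem{KSa} M. Krivelevich and W. Samotij, Long paths and cycles in random subgraphs of $\mathcal H$-free graphs, \emph{Electron. J. Combin.} 21 (2014), Paper 1.30.
\bibitem{KSu} M. Krivelevich and B. Sudakov, The phase transition in random graphs: a simple proof, \emph{Random Structures Algorithms} 43 (2013), 131--138.
\bibitem{Lyons} R. Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990), 931--958.
\bibitem{Newman} C. M. Newman, Some critical exponent inequalities for percolation, \emph{J. Statist. Phys.} 45 (1986), 359--368.
\end{thebibliography}
\end{document}
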